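\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\mathbf{W}}
\newcommand{\kk}{\mathbf{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ltf}{\mathbf{LTF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}

\title{A short proof of the robust Khintchine inequality, and\\
of the lower bound on the degree-$1$ Fourier weight of halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
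We give short proofs of the theorems of De, Diakonikolas and Servedio \cite{DDS} on linear threshold functions and sums of random signs.
\begin{enumerate}
\item Their main theorem states that every linear threshold function has Fourier weight at least $1/2+c$ on levels $0$ and $1$, for an absolute constant $c>0$. We prove this theorem, and the robust Khintchine inequality behind it, from the trapezoid bound for convex functions and Cauchy--Schwarz. The proof quotes no earlier result. One more page raises the bound to $9/16$.
\item They also gave algorithms that approximate the least such Fourier weight, and Tomaszewski's constant, to within $\eps$. We obtain the first by randomly identifying pairs of variables, which reduces the number of variables to be searched from $O(\eps^{-24})$ to $O(1/\eps)$. The second follows from classical estimates for sums of signs.
\end{enumerate}
\end{abstract}

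\section{Introduction}

A few lines suffice to show that a halfspace has at least half of its Fourier weight on levels $0$ and $1$. Showing that ``half'' can be improved has taken considerably more work: first a long structural analysis of the weights \cite{DDS}, and later Haagerup's Fourier integrals and estimates for the Gamma function \cite{ENT,FW,Xie}. This paper shows that the improvement can be read off from the first five absolute moments of a sum of random signs, together with a conditioning on the two largest weights.

\subsection{Background and problem statements}

\noindent{\bf First problem: the Fourier weight of halfspaces.}
Throughout, $x$ is uniform on $\bits^n$. A \emph{linear threshold function} (LTF) is a function $f(x)=\sign(w\cdot x-\theta)$, where $\sign(0)=1$. Write $\wh f(I)=\E[f(x)\prod_{i\in I}x_i]$, $\w^k[f]=\sum_{|I|=k}\wh f(I)^2$ and $\w^{\le1}=\w^0+\w^1$.

\begin{definition}
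The \emph{BKS constant} $\w^{\le1}[\ltf]$ is the infimum of $\w^{\le1}[f]$ over all LTFs $f$ in any number of variables. For $w\in\R^n$, let $\kk(w)=\E|w\cdot x|$.
\end{definition}

The value conjectured by Benjamini, Kalai and Schramm \cite{BKS} is $2/\pi$. The lower bound $1/2$ of Gotsman and Linial \cite{GL} comes from Szarek's sharp Khintchine inequality $\kk(w)\ge\|w\|_2/\sqrt2$ \cite{Sza}. De, Diakonikolas and Servedio \cite{DDS} proved a stability version of Szarek's inequality and deduced that the BKS constant exceeds $1/2$. They also gave a second proof, based on structural theorems about LTFs.

Later work made the constants explicit. Eskenazis, Nayar and Tkocz \cite{ENT} gave a numerical constant in the stability inequality. Fang and Wang \cite{FW} improved it and proved $\w^{\le1}[\ltf]>0.551$, and Xie \cite{Xie} found the optimal stability constant. All three papers build on Haagerup's Fourier-integral lower bound for $\kk(w)$ \cite{Haa}.

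\medskip
\noindent{\bf Second problem: cube points near a hyperplane.}

\begin{definition}
For a unit vector $w$, let $\T(w)=\Pr[|w\cdot x|\le1]$. \emph{Tomaszewski's constant} $\T(\mathbb S)$ is the infimum of $\T(w)$ over unit vectors of all dimensions.
\end{definition}

Keller and Klein \cite{KK} have proved that $\T(\mathbb S)=1/2$, which supersedes the approximation algorithm of \cite{DDS}. For completeness we give a direct proof of that algorithmic result as well, without using their theorem.

\subsection{Our results}

Our main contribution is a new proof of the next two theorems. With unspecified constants, they are Theorems 3 and 9 of \cite{DDS}.

\begin{theorem}[Lower bound for the BKS constant]\label{thm:bks}
$\w^{\le1}[\ltf]\ge\frac12+\frac1{72}$.
\end{theorem}

\begin{theorem}[Robust Khintchine inequality]\label{thm:robust}
Let $w\in\R^n$, $n\ge2$, be a unit vector, and let $d(w)$ be its Euclidean distance from the set $\{(\pm e_i\pm e_j)/\sqrt2: i\ne j\}$. Then
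\[
\kk(w)\ge\frac1{\sqrt2}+\frac{d(w)}{150}.
\]
\end{theorem}

Sections~\ref{sec:prelim}--\ref{sec:bks} contain the complete proofs of both, with constants chosen for ease of checking. The later sections are supplements. In the first of them we run the same method with more care.

\begin{theorem}[A better constant]\label{thm:916}
$\w^{\le1}[\ltf]\ge9/16=0.5625$.
\end{theorem}

This exceeds the bound stated in \cite{FW}. It can also be obtained by inserting Theorem~2 of \cite{Xie} into the argument of \cite{FW}, so our contribution is the elementary proof. Finally, we reprove Theorems 4 and 5 of \cite{DDS}, with better running times.

\begin{theorem}[Approximating the BKS constant]\label{thm:algW}
Given $0<\eps<1$, a number $\Gamma$ with $\w^{\le1}[\ltf]\le\Gamma\le\w^{\le1}[\ltf]+\eps$ can be computed in time $2^{O(1/\eps^2)}$.
\end{theorem}

\begin{theorem}[Approximating Tomaszewski's constant]\label{thm:algT}
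Given $0<\eps<1$, a number $\Gamma$ with $\T(\mathbb S)\le\Gamma\le\T(\mathbb S)+\eps$ can be computed in time $2^{O(1/\eps^4)}$.
\end{theorem}

\subsection{Our techniques for Theorems~\ref{thm:bks} and~\ref{thm:robust}: the lower bounds}

Let $S=w\cdot x$, where $w$ is a unit vector with $w_1\ge w_2\ge\cdots\ge0$. The closest earlier argument is due to Tang and Tkocz \cite[Sections 5.1--5.2]{TT}. They derive $\E|S|^3\le2\E|S|$ from an identity of Bara\'nski, Murawski, Nayar and Oleszkiewicz \cite{BMNO}, which is a form of the zero-bias identity of Stein's method \cite{GR}. Cauchy--Schwarz then gives Szarek's inequality. We reproduce this as a warm-up. Tang and Tkocz also announce a companion paper on stability via moment lifting and majorisation, which we have not seen.

As in \cite{FW,Xie}, we split at $w_1+w_2=1$. Each side has one new step.

\medskip
\noindent{\bf Far from the extremal vector: the fifth moment.}
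The warm-up applies Cauchy--Schwarz to $\E S^2$. We apply it to $\E[S^2(S^2+10)]$ instead, and use $\E|S|^5\le8\E|S|$. The fourth moment is known exactly. It equals $2$ at Szarek's extremal vector, but is at least $7/3$ for the vectors we must handle, and this gap passes directly to $\kk(w)$. One displayed inequality thus replaces the critical-index analysis of \cite{DDS} and the use of Haagerup's function in \cite{ENT,FW,Xie}.

\medskip
\noindent{\bf Near the extremal vector: a rotated test vector.}
Here $\kk(w)$ is bounded by conditioning on $x_1,x_2$. This idea is from \cite{DDS}, and the estimate we use is Theorem~1 of \cite{FW}. It does not suffice for Theorem~\ref{thm:bks}, since $\kk(w)^2$ can be arbitrarily close to $1/2$, and both \cite{DDS} and \cite{FW} split into further cases at this point. We instead test the degree-$1$ coefficients against the vector obtained by rotating $w$ away from the extremal vector until the angle is $\pi/4$. This gives $9/16$ in the whole range.

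\subsection{Our techniques for Theorems~\ref{thm:algW} and~\ref{thm:algT}: the algorithms}

Following \cite{DDS}, we bound the dimension and then search exhaustively. For the BKS constant, the bound comes from an exact formula for the expected change in $\w^1$ when two random variables are identified. Merging variables is an old device, used by Tomaszewski for the Khintchine inequality \cite{Tom} and by Peres for noise sensitivity \cite{Per}. For Tomaszewski's constant we replace the small weights by equal weights, as \cite{DDS} do, but control the error with the Littlewood--Offord bound.

\section{Mathematical Preliminaries}\label{sec:prelim}

A unit vector $w$ is \emph{proper} if $w_1\ge\cdots\ge w_n\ge0$. All quantities above are unchanged by permuting or negating coordinates, so we may work with proper vectors. By appending a zero we may assume $n\ge2$. For $S=w\cdot x$ we have
\begin{equation}\label{eq:basic}
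\E S^2=\|w\|_2^2,\qquad \E S^4=3\|w\|_2^4-2\sum_iw_i^4,\qquad \kk(w)\ge\E[x_1S]=w_1 .
\end{equation}
Call $w$ \emph{tie-free} if $w\cdot x\neq0$ on the cube. For such $w$ put $f_w(x)=\sign(w\cdot x)$. This function is odd, so $\w^0[f_w]=0$. The following reduction is standard.

\begin{fact}\label{fact:hom}
$\w^{\le1}[\ltf]$ is the infimum of $\w^1[f_w]$ over all tie-free vectors $w$.
\end{fact}
\begin{proof}
Given $f(x)=\sign(w\cdot x-\theta)$, decrease $\theta$ slightly so that $f$ is unchanged and $w\cdot x\ne\theta$ on the cube. The function $\sign(w\cdot x-\theta x_0)=x_0f(x_0x)$ has a tie-free weight vector, and its degree-$1$ coefficients are $\wh f(\emptyset),\wh f(\{1\}),\dots,\wh f(\{n\})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:robust}: The robust Khintchine inequality}\label{sec:robust}

\subsection{Warm-up: the Tang--Tkocz proof that $\kk(w)\ge1/\sqrt2$}

\begin{lemma}\label{lem:stein}
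Let $w\in\R^n$ and $S=w\cdot x$. If $\psi:\R\to\R$ has a convex derivative, then $\E[S\psi(S)]\le\|w\|_2^2\,\E\psi'(S)$.
\end{lemma}
\begin{proof}
We may assume that all $w_i\ge0$. Fix all coordinates except $x_i$, and let $t=S-w_ix_i$. A convex function lies below its chords, so
\[
\E_{x_i}[w_ix_i\psi(S)]=\frac{w_i}2\int_{t-w_i}^{t+w_i}\psi'
\le w_i^2\cdot\frac{\psi'(t-w_i)+\psi'(t+w_i)}2=w_i^2\,\E_{x_i}\psi'(S).
\]
Average over the other coordinates and sum over $i$.
\end{proof}

For a unit vector $w$, the choices $\psi(t)=t|t|$ and $\psi(t)=t^3|t|$ give
\begin{equation}\label{eq:moments}
\E|S|^3\le2\kk(w),\qquad \E|S|^5\le4\E|S|^3\le8\kk(w).
\end{equation}
By Cauchy--Schwarz, $1=(\E S^2)^2\le\E|S|^3\cdot\E|S|\le2\kk(w)^2$. After rescaling, this is Szarek's inequality:
\begin{equation}\label{eq:szarek}
\kk(u)\ge\|u\|_2/\sqrt2\qquad\text{for every vector }u.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:robust}}

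Let $w$ be proper and let $w^*=(e_1+e_2)/\sqrt2$. Write
\begin{equation}\label{eq:angle}
w=(\cos\alpha)\,w^*+(\sin\alpha)\,v,
\end{equation}
where $0\le\alpha\le\pi/2$ and $v$ is a unit vector orthogonal to $w^*$. Thus $v_2=-v_1$ and $w_1+w_2=\sqrt2\cos\alpha$. We need two estimates.

\begin{lemma}\label{lem:far}
If $\alpha\ge\pi/4$, that is, if $w_1+w_2\le1$, then $\kk(w)^2\ge37/72$.
\end{lemma}

\begin{lemma}[\cite{FW}]\label{lem:near}
For every $\alpha$ we have $\kk(w)\ge(2\cos\alpha+\sin\alpha)/(2\sqrt2)$.
\end{lemma}

The theorem follows from these and from $d(w)\le\|w-w^*\|_2\le\min\{\alpha,\sqrt2\}$. If $\alpha\ge\pi/4$, then
\[
\kk(w)\ge\sqrt{37/72}>\frac1{\sqrt2}+\frac{\sqrt2}{150}.
\]
On $[0,\pi/4]$, the bound of Lemma~\ref{lem:near} is concave in $\alpha$, with values $1/\sqrt2$ and $3/4$ at the endpoints. Hence for $\alpha\le\pi/4$,
\[
\kk(w)\ge\frac1{\sqrt2}+\frac4\pi\Big(\frac34-\frac1{\sqrt2}\Big)\alpha\ge\frac1{\sqrt2}+\frac{d(w)}{20}.
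\]

\subsection{Proof of Lemma~\ref{lem:far}}

Let $a=w_1$ and $p=\sum_iw_i^4$. Since $\kk(w)\ge a$ and $0.72^2>37/72$, we may assume $a\le0.72$. If $a\le1/2$, then $p\le a^2\le1/4$. Otherwise we use $w_2\le1-a$ to get
\begin{equation}\label{eq:p}
p\le a^4+(1-a)^2(1-a^2)=1-2a+2a^3 .
\end{equation}
The right side is convex on $[1/2,\,0.72]$, with endpoint values $1/4$ and $0.306\ldots$. So $p\le1/3$ in both cases, and $\E S^4=3-2p\ge7/3$. Now Cauchy--Schwarz and \eqref{eq:moments} give
\[
\Big(\frac{37}3\Big)^2\le\big(\E[S^2(S^2+10)]\big)^2
\le\E|S|^3\cdot\E\big[|S|(S^2+10)^2\big]
\le2\,(8+40+100)\,\kk(w)^2 .
\]
That is, $\kk(w)^2\ge37/72$. \qed

\subsection{Proof of Lemma~\ref{lem:near}}

Conditioned on $x_1=x_2$, the mean of $|S|$ is at least the mean of $x_1S$, which is $w_1+w_2=\sqrt2\cos\alpha$.

Conditioned on $x_1=-x_2$, we have $S=(\sin\alpha)\,v\cdot x$ and $v\cdot x=2v_1x_1+\sum_{i\ge3}v_ix_i$. The vector $(2v_1,v_3,\dots,v_n)$ has squared norm $1+2v_1^2\ge1$, so \eqref{eq:szarek} gives
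\begin{equation}\label{eq:half}
\E\big[\,|v\cdot x|\ \big|\ x_1=-x_2\big]\ge1/\sqrt2 .
\end{equation}
Averaging the two conditional bounds proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:bks}: The BKS constant exceeds $1/2$}\label{sec:bks}

By Fact~\ref{fact:hom} it suffices to consider $f=f_w$, with $w$ proper and tie-free. Let $b=\E[f(x)\,x]\in\R^n$, so that $\w^1[f]=\|b\|_2^2$ and $b\cdot w=\kk(w)$. Write $w$ as in \eqref{eq:angle}. Here $\alpha>0$, because $w^*$ is not tie-free.

\medskip
\noindent{\bf [Case I: $\alpha\ge\pi/4$.]}
By Lemma~\ref{lem:far}, $\|b\|_2^2\ge(b\cdot w)^2=\kk(w)^2\ge37/72$.

\medskip
\noindent{\bf [Case II: $0<\alpha<\pi/4$.]}
We first bound $b\cdot v=\E[f(x)(v\cdot x)]$. When $x_1=-x_2$ we have $f(x)(v\cdot x)=|v\cdot x|$, so \eqref{eq:half} applies. When $x_1$ and $x_2$ are fixed to a common value, $v\cdot x=\sum_{i\ge3}v_ix_i$ is symmetric and $f$ is a nondecreasing function of it, so the conditional mean of $f(x)(v\cdot x)$ is nonnegative. Therefore $b\cdot v\ge1/(2\sqrt2)$.

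Combining this with Lemma~\ref{lem:near} and $\cos\alpha\ge\sin\alpha$, we get
\[
(\cos\alpha)\;b\cdot(w^*+v)=b\cdot w+(\cos\alpha-\sin\alpha)\;b\cdot v\ \ge\ \frac{3\cos\alpha}{2\sqrt2}.
\]
Since $\|w^*+v\|_2=\sqrt2$, it follows that $\|b\|_2\ge3/4$. Thus $\w^1[f]\ge9/16>37/72$, and Theorem~\ref{thm:bks} is proved. \qed

\section{Proof of Theorem~\ref{thm:916}: The constant $9/16$}

Case II above already gives $9/16$. It remains to strengthen Lemma~\ref{lem:far} to the following statement, which Xie \cite[Theorem 2]{Xie} proved, in a stronger form, using Fourier integrals.

\begin{proposition}\label{prop:34}
If $w$ is proper and $w_1+w_2\le1$, then $\kk(w)\ge3/4$.
\end{proposition}

The first step is to retain the error term in the fifth-moment bound.

\begin{lemma}\label{lem:quartic}
Let $w$ be proper and $p=\sum_iw_i^4$. Then $\kk(w)^2\ge(5-2p)/8$.
\end{lemma}

Equality holds both for two equal weights and for four equal weights.

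\begin{proof}
Since $\kk(w)\ge w_1$, we may assume $w_1^2\le4/5$. Let $\psi(t)=(t^3+4t)|t|$. If $h=A-B>0$ and $h^2\le16/5$, then
\[
\frac{\psi(A)-\psi(B)}{h}\le2\big(|A|^3+|B|^3\big)+(4-h^2)\big(|A|+|B|\big).
\]
Indeed, if $AB\ge0$, both sides equal $(|A|+|B|)(A^2+B^2+4)$. If $AB<0$, put $q=|AB|\le h^2/4$. The left side is then $(h^4-4h^2q+2q^2+4h^2-8q)/h$ and the right side is $h^3-6hq+4h$. The right side minus the left is $2q(4-h^2-q)/h\ge0$.

For $w_i>0$, take $t=S-w_ix_i$, $A=t+w_i$ and $B=t-w_i$. We obtain
\[
\E_{x_i}[w_ix_i\psi(S)]\le w_i^2\,\E_{x_i}\big[4|S|^3+8(1-w_i^2)|S|\big].
\]
Average and sum over $i$. Since $S\psi(S)=|S|^5+4|S|^3$, the third moments cancel, leaving $\E|S|^5\le8(1-p)\kk(w)$. With Cauchy--Schwarz and \eqref{eq:moments}, this gives
\[
(5-2p)^2=\big(\E[S^2(S^2+2)]\big)^2\le\E|S|^3\cdot\E\big[|S|(S^2+2)^2\big]\le8(5-2p)\,\kk(w)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:34}]
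Let $a=w_1$. Since $\kk(w)\ge a$, we may assume $a\le0.75$.

\medskip
\noindent{\bf [Case I: $a\le0.65$.]}
The right side of \eqref{eq:p} equals $0.24925$ at $a=0.65$. The argument of Lemma~\ref{lem:far} therefore gives $p\le1/4$, and Lemma~\ref{lem:quartic} gives $\kk(w)^2\ge9/16$.

\medskip
\noindent{\bf [Case II: $0.65\le a\le0.75$.]}
As in \cite{FW}, we treat a dominant weight through the moments of the remaining sum $R=S-ax_1$. Averaging over $x_1$ gives $\kk(w)=\E\max\{a,|R|\}$.

Put $y=y(t)=\max\{|t|-a,0\}$ and $\psi(t)=\sign(t)(y^3+4y^2)$. Then $\psi'(t)=3y^2+8y$ is convex in $t$. We claim that
\begin{equation}\label{eq:pointwise}
t^2(t^2-a^2)\le6y+t\psi(t)-(1-a^2)\psi'(t).
\end{equation}
For $|t|\le a$, the right side is zero and the left side is nonpositive. For $|t|=a+y$, the right side minus the left is
\[
y\big[(4-3a)y^2-(3-4a+2a^2)y+(8a^2-2a^3-2)\big]\ \ge\ y\big[y^2-\tfrac54y+\tfrac12\big]\ \ge\ 0,
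\]
where we bounded each coefficient on $[0.65,0.75]$. This proves the claim.

Set $t=R$ in \eqref{eq:pointwise}, take expectations, and apply Lemma~\ref{lem:stein} to $R$. By \eqref{eq:basic} and $w_2\le1-a$,
\[
6(\kk(w)-a)\ge\E R^4-a^2\E R^2\ge(1-a^2)\big[3(1-a^2)-2(1-a)^2-a^2\big].
\]
Thus $6\kk(w)\ge g(a):=6a+(1-a^2)(1+4a-6a^2)$. On our interval,
\[
g'(a)=6-2a(1+4a-6a^2)-(1-a^2)(12a-4)\ge6-1.5\cdot1.1-0.6\cdot5>0 .
\]
Hence $6\kk(w)\ge g(0.65)=4.515\ldots>9/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:algW}: Approximating $\w^{\le1}[\ltf]$}

\subsection{Reducing the number of variables}

Let $W_n$ be the minimum of $\w^1[f_w]$ over tie-free $w\in\R^n$. Appending a zero weight shows that $W_n$ is nonincreasing. By Fact~\ref{fact:hom}, its limit is $\w^{\le1}[\ltf]$.

\begin{lemma}\label{lem:merge}
For every $m\ge1$ we have $W_m\le\w^{\le1}[\ltf]+3/m$.
\end{lemma}
\begin{proof}
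Let $f=f_w$ attain $W_n$, where $n\ge2$. Choose a pair $i<j$ and a sign $\xi$ uniformly at random, and let $g$ be obtained from $f$ by substituting $x_j=\xi x_i$. Then $g=f_{w'}$ for a tie-free $w'\in\R^{n-1}$. Substituting in the Fourier expansion of $f$ gives
\[
\wh g(\{i\})=\wh f(\{i\})+\xi\wh f(\{j\}),\qquad
\wh g(\{k\})=\wh f(\{k\})+\xi\wh f(\{i,j,k\})\quad(k\ne i,j).
\]
When we square and average over $\xi$, the cross terms vanish. Each triple contains three pairs, so
\[
W_{n-1}\le\E\,\w^1[g]=W_n+\frac{6\,\w^3[f]}{n(n-1)}\le W_n+\frac3{n-1}-\frac3n .
\]
The last step uses $\w^3[f]\le1-\w^1[f]\le1/2$. Now sum over $n>m$.
\end{proof}

\subsection{Searching in a fixed dimension}

Both algorithms search the same list, which comes from the standard description of maximum-margin hyperplanes. For each $m$-tuple of points of $\bits^m$, with repetitions allowed, take the point of its affine hull nearest to the origin. Let $V_m$ be the set of nonzero vectors obtained in this way. They are rational, and Gaussian elimination lists them in time $2^{O(m^2)}$.

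\begin{lemma}\label{lem:list}
For every unit vector $w\in\R^m$ and every $t\ge0$, there is $v\in V_m$ such that each $x\in\bits^m$ with $w\cdot x>t$ satisfies $v\cdot x>t\|v\|_2$.
\end{lemma}
\begin{proof}
Let $A=\{x\in\bits^m:w\cdot x>t\}$. If $A$ is empty, any $v\in V_m$ works. Otherwise let $v$ be the point of the convex hull of $A$ nearest to the origin. Then $\|v\|_2\ge w\cdot v>t$, and $v\cdot x\ge\|v\|_2^2>t\|v\|_2$ for all $x\in A$.

Any convex combination of points of $A$ that equals $v$ uses only points on the hyperplane $\{z:v\cdot z=\|v\|_2^2\}$. By Carath\'eodory's theorem, $m$ such points suffice. Their affine hull contains $v$ and lies in that hyperplane, so its nearest point to the origin is $v$. Thus $v\in V_m$.
\end{proof}

The algorithm sets $m=\lceil3/\eps\rceil$ and outputs the minimum of $\w^1[f_v]$ over tie-free $v\in V_m$. If $w$ is a tie-free unit vector, then Lemma~\ref{lem:list} with $t=0$ and the symmetry $x\mapsto-x$ give a tie-free $v\in V_m$ with $f_v=f_w$. The output is therefore $W_m$, which has the required accuracy by Lemma~\ref{lem:merge}. The running time is $2^{O(m^2)}$. \qed

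\section{Proof of Theorem~\ref{thm:algT}: Approximating $\T(\mathbb S)$}

This section uses the following published estimates.

\begin{fact}[\cite{Erd}]\label{fact:erdos}
If $w_1,\dots,w_m\ge a>0$, then $\sum_{i\le m}w_ix_i$ lies in any given open interval of length $2a$ with probability at most $2^{-m}\binom m{\lfloor m/2\rfloor}\le1/\sqrt m$.
\end{fact}

\begin{fact}[Berry--Esseen bounds in $L^\infty$ \cite{She} and $L^1$ \cite{Gol}]\label{fact:be}
Let $u$ be a unit vector, let $F$ be the distribution function of $u\cdot x$, and let $\Phi$ be that of a standard Gaussian. Then $\sup|F-\Phi|$ and $\int_\R|F-\Phi|$ are both at most $\sum_i|u_i|^3\le\|u\|_\infty$.
\end{fact}

\begin{lemma}\label{lem:Tdim}
For every unit vector $w$ and every $m\ge1$, there is a unit vector $w'\in\R^{2m}$ with $|\T(w)-\T(w')|\le5/\sqrt m$.
\end{lemma}
\begin{proof}
We may assume that $w$ is proper and has more than $2m$ nonzero entries. Put $a=w_m$, $H=\sum_{i\le m}w_ix_i$, $R=\sum_{i>m}w_ix_i$ and $\sigma^2=\E R^2$. Couple $R/\sigma$ to a standard Gaussian $G$ through their quantiles, with the pair independent of $H$. The $L^1$ bound of Fact~\ref{fact:be} shows that $\Delta=|R-\sigma G|$ has mean at most $a$.

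Given $R$ and $G$, the events $|H+R|\le1$ and $|H+\sigma G|\le1$ can differ only if $H$ lies in one of two closed intervals of length $\Delta$. Each is covered by $1+\lfloor\Delta/(2a)\rfloor$ open intervals of length $2a$. By Fact~\ref{fact:erdos}, the probabilities of the two events differ by at most $\E[2+\Delta/a]/\sqrt m\le3/\sqrt m$.

Now condition on $H$ and replace $G$ by a normalized sum of $m$ new signs. By the $L^\infty$ bound, the probability changes by at most $2/\sqrt m$. So we may take $w'=(w_1,\dots,w_m,\sigma/\sqrt m,\dots,\sigma/\sqrt m)$.
\end{proof}

The algorithm sets $m=\lceil25/\eps^2\rceil$ and outputs the minimum over $v\in V_{2m}$ of
\[
\T(v/\|v\|_2)=\Pr\big[(v\cdot x)^2\le\|v\|_2^2\big].
\]
This takes time $2^{O(m^2)}$ in exact rational arithmetic. By Lemma~\ref{lem:list} with $t=1$ and symmetry, the output is the minimum of $\T$ over all unit vectors in $\R^{2m}$. Lemma~\ref{lem:Tdim} gives the required accuracy. \qed

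\end{document}
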